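\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rS}{\mathfrak{s}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\title{Random walk above a concave floor:\\ exact asymptotics and Ferrari--Spohn limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an aperiodic random walk on \(\Z\) with exponential moments, and the floor \(h_n(k)=nh(k/n)\), where \(h\) is \(C^2\) with \(h''<0\). Ott and Velenik proved that the probability \(p_n\) of staying above \(h_n\) and ending at \(\lceil h_n(n)\rceil\) equals \(\exp(-n\int_0^1I(h')-\Theta(n^{1/3}))\). When \(h''\) is Lipschitz, we determine \(p_n\) up to a factor \(1+o(1)\). For a bridge, \(p_n\sim Cn^{-1}\exp(-n\int_0^1I(h')-cn^{1/3})\), where \(c\) is universal and \(C\) is expressed through the ladder heights of the tilted walks, integrated over all the slopes of the floor. For every \(C^2\) floor with \(h''<0\), we prove that the conditioned walk converges locally to a Ferrari--Spohn diffusion, which answers a question of Ott and Velenik. We also find the exact constant in the tail \(e^{-\Theta(\lambda^{3/2})}\) for the height \(\lambda n^{1/3}\), in the whole range \(1\ll\lambda\ll n^{2/3}\).
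\end{abstract}

\section{Introduction and main results}

The probability that a random walk of length \(n\) passes above a macroscopic obstacle is exponentially small in \(n\), with a rate given by Mogulskii's theorem~\cite{Mog}. When the obstacle is strictly concave, the optimal trajectory runs along it, and the fluctuations of the walk are squeezed into a thin layer that the large deviation principle does not see. Ott and Velenik~\cite{OV} studied this layer for general lattice walks with exponential moments. They showed that it costs a further factor \(e^{-\Theta(n^{1/3})}\), that its width is of order \(n^{1/3}\), and that correlations decay on the scale \(n^{2/3}\). They left the scaling limit as an open problem.

This paper replaces orders of magnitude by limits. We obtain
\begin{itemize}
\item an asymptotic equivalent of the probability, multiplicative constant included;
\item the local scaling limit of the conditioned walk, with a local limit theorem and convergence of moments;
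\item the exact constant in the one-point tail, at all heights \(n^{1/3}\ll\cdot\ll n\).
\end{itemize}
The closest earlier results are of two kinds. For Brownian motion, spectral methods give precise answers:
\begin{itemize}
\item Parabolic barriers lead to exact formulas in terms of Airy functions~\cite{Gro}. Ferrari and Spohn~\cite{FS} found the diffusion that bears their names as the local limit above a parabola or a semicircle.
\item Maillard and Zeitouni~\cite{MZ} estimated, up to multiplicative constants, the kernel of a killed Brownian motion in a slowly varying linear potential.
\end{itemize}
For discrete models the available results are coarser, or concern flat floors:
\begin{itemize}
\item Mallein~\cite{Mal} computed the logarithmic asymptotics, on the scale \(n^{1/3}\), of area-tilted inhomogeneous walks started at distance of order \(n^{1/3}\) from a wall. Apart from the treatment of the endpoints, the coefficient of \(n^{1/3}\) in Theorem~\ref{thm:main} is his. What is new in that theorem is the passage from an error \(e^{o(n^{1/3})}\) to an error \(1+o(1)\).
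\item Elvey Price, Fang and Wallner~\cite{EFW} used Airy functions as approximate solutions of lattice recurrences, and obtained stretched exponential asymptotics up to multiplicative constants.
\item Ioffe, Shlosman and Velenik~\cite{ISV} proved convergence to Ferrari--Spohn diffusions for homogeneous area-tilted walks above a flat wall. Dembo, Lubetzky and Zeitouni~\cite{DLZ} recently treated area-tilted SOS lines above a wedge.
\end{itemize}

We start from the change of measure of~\cite{OV}, which produces a centred walk above a flat wall in a linear potential. We test its law against the Airy ground state with the local values of the parameters. There are \(n^{1/3}\) time blocks of length \(n^{2/3}\), so each block has to be evaluated with a relative error \(o(n^{-1/3})\). No invariance principle is that accurate. However, in the discrete Dynkin formula for the ground state the leading terms cancel exactly, and what remains carries an explicit factor \(n^{-1/3}\). Qualitative limit theorems then suffice to identify its coefficient.

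Two terms survive, one from the third cumulant of the steps and one from the overshoot below the wall. That the mean overshoot acts as a shift of the wall is the principle behind Siegmund's corrected diffusion approximation~\cite{Sie}; see also~\cite{GM}. Here the shift accumulates along the whole floor. Lattice effects average out because the slope is irrational at almost every point.

\subsection{Notations and main objects}

Let \(X,X_1,X_2,\dots\) be i.i.d.\ and \(\Z\)-valued, \(S_0=0\) and \(S_k=S_{k-1}+X_k\). The following hypotheses are in force throughout.
\begin{itemize}
\item[(A1)] The differences of points in the support of \(X\) generate \(\Z\), and \(H(t)=\ln E(e^{tX})\) is finite on a non-empty open interval \((a_*,b_*)\).
\item[(A2)] \(h\in C^2([0,1])\), \(h(0)=0\), \(h''<0\) and \(h'([0,1])\subset H'((a_*,b_*))\).
\end{itemize}
They are implied by the hypotheses of~\cite[Theorem 1.1]{OV}. Set \(I(x)=\sup_t(tx-H(t))\), \(h_n(k)=nh(k/n)\), and
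\[
z_n=\lceil h_n(n)\rceil-h_n(n),\qquad
p_n=P\bigl(S_k\geq h_n(k)\ \forall k\leq n,\ S_n=\lceil h_n(n)\rceil\bigr).
\]

The local parameters at \(s\in[0,1]\) are
\[
\gamma(s)=(H')^{-1}(h'(s)),\quad \sigma(s)^2=H''(\gamma(s)),\quad
\alpha(s)=-\gamma'(s)=\frac{|h''(s)|}{\sigma(s)^2},\quad
\chi(s)=\Bigl(\frac{2\alpha(s)}{\sigma(s)^2}\Bigr)^{1/3}.
\]
Let \(-\omega_1>-\omega_2>\cdots\) be the zeros of the Airy function \(\Ai\). The operator
\[
L_s=\tfrac12\sigma(s)^2\partial_x^2-\alpha(s)x
\]
on \(L^2(\R_+)\), with Dirichlet condition at \(0\), is self-adjoint. Its spectrum consists of the simple eigenvalues \(-\frac12\omega_j\sigma(s)^2\chi(s)^2\). The top eigenvalue \(-\zeta(s)\) and the normalised ground state are given by
\[
\zeta(s)=\omega_1\Bigl(\frac{h''(s)^2}{2\sigma(s)^2}\Bigr)^{1/3},\qquad
\psi_s(x)=\sqrt{\chi(s)}\,\frac{\Ai(\chi(s)x-\omega_1)}{\Ai'(-\omega_1)} .
\]
This formula defines \(\psi_s\) on all of \(\R\), and
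\begin{equation}\label{eq:psiprime}
\psi_s'(0)^2=2\alpha(s)/\sigma(s)^2 .
\end{equation}

For \(t\in(a_*,b_*)\), let \(X^t\) have law \(P(X^t=j)=e^{tj-H(t)}P(X=j)\), and let \(Y^t=X^t-H'(t)\). Denote by \(D_+^t>0\) and \(-D_-^t<0\) the first strict ascending and descending ladder heights of the walk with steps \(Y^t\). With \(D^t_{\pm,i}\) independent copies of \(D^t_\pm\), define
\begin{gather*}
V_\pm^t(z)=E(D_\pm^t)\sum_{j\geq0}P\bigl(D^t_{\pm,1}+\dots+D^t_{\pm,j}\leq z\bigr),\\
\rho_\pm(t)=\frac{E((D^t_\pm)^2)}{2E(D_\pm^t)},\qquad
\varrho(t)=\frac{\rho_+(t)+\rho_-(t)}2 .
\end{gather*}
The functions \(V_\pm^t\) are non-decreasing and right-continuous, they vanish on \((-\infty,0)\), and \(V_\pm^t(0)=E(D_\pm^t)>0\).

Constants \(c,C>0\) may depend on the law of \(X\) and on \(h\), and may change from line to line. All limits are taken as \(n\to\infty\), and time indices may depend on \(n\).

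\subsection{Results}

\subsubsection{Exact asymptotics of the probability}

\begin{theorem}\label{thm:main}
Assume (A1) and (A2).
\begin{enumerate}
\item[(i)] One has \(\ln p_n=-n\int_0^1I(h'(s))\,ds-n^{1/3}\int_0^1\zeta(s)\,ds+o(n^{1/3})\).
\item[(ii)] If moreover \(h''\) is Lipschitz, then
\[
p_n=(1+o(1))\,\frac{C_h\,\calV_n\,e^{-\gamma(1)z_n}}{n}\,
\exp\Bigl(-n\int_0^1I(h'(s))\,ds-n^{1/3}\int_0^1\zeta(s)\,ds\Bigr),
\]
where
\[
C_h=\frac{2\sqrt{h''(0)h''(1)}}{\sigma(0)^2\sigma(1)^2}\,E\bigl(D_-^{\gamma(0)}\bigr)\exp\Bigl(\int_{\gamma(1)}^{\gamma(0)}\varrho(t)\,dt\Bigr)
\]
and \(V_+^{\gamma(1)}(z_n)\leq\calV_n\leq V_+^{\gamma(1)}(z_n+n^{-1/2})\). When \(h(1)\) is rational, one can take \(\calV_n=V_+^{\gamma(1)}(z_n)\).
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is proved in Section~\ref{ssec:lock} and part (ii) in Section~\ref{ssec:orderone}.
\end{proof}

\begin{remark}
For a bridge, that is, when \(h(1)=0\), the factor \(\calV_ne^{-\gamma(1)z_n}\) is the constant \(E(D_+^{\gamma(1)})\). When \(h(1)\) is irrational, one can still take \(\calV_n=V_+^{\gamma(1)}(z_n)\) along a set of integers of density one, because \((z_n)\) is equidistributed and \(V_+^{\gamma(1)}\) is monotone. In all cases \(\calV_n\) is bounded away from \(0\) and \(\infty\).
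\end{remark}

\begin{remark}
The integral of \(\varrho\) is produced in the bulk of the trajectory. Yet it depends on the floor only through the slopes at its two ends.
\end{remark}

\subsubsection{Scaling limit and tails of the conditioned walk}

Let \(P_n^h\) be the law of \(S\) conditioned on the event defining \(p_n\). Set \(\rS_k=n^{-1/3}(S_k-h_n(k))\), with linear interpolation between integer times. The next two results need no regularity beyond (A2).

\begin{theorem}\label{thm:FS}
Let \(k/n\to s\in[0,1]\) with \(n^{-2/3}\min(k,n-k)\to\infty\). Under \(P_n^h\), the process \((\rS_{k+tn^{2/3}})_t\) converges in law, uniformly on compact subsets of \(\R\), to the stationary Ferrari--Spohn diffusion on \((0,\infty)\) with generator
\[
\tfrac12\sigma(s)^2\partial_x^2+\sigma(s)^2\frac{\psi_s'(x)}{\psi_s(x)}\,\partial_x .
\]
Moreover, for every \(r\geq0\),
\[
\sum_y\bigl|P_n^h(\rS_k=y)-n^{-1/3}\psi_s(y)^2\bigr|\to0,
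\qquad
E_n^h(\rS_k^r)\to\int_0^\infty x^r\psi_s(x)^2\,dx,
\]
where \(y\) runs over the non-negative points of \(n^{-1/3}(\Z-h_n(k))\).
\end{theorem}
\begin{proof}
See Section~\ref{ssec:FS}.
\end{proof}

\begin{theorem}\label{thm:tails}
Let \(k/n\to s\in(0,1)\), and let \(\lambda=\lambda_n\to\infty\) with \(\lambda=o(n^{2/3})\). Then
\[
\ln P_n^h(\rS_k\geq\lambda)=-(1+o(1))\,\frac43\,\frac{\sqrt{2|h''(s)|}}{\sigma(s)^2}\,\lambda^{3/2}.
\]
\end{theorem}
\begin{proof}
See Section~\ref{ssec:tails}.
\end{proof}

\begin{remark}
In~\cite[Theorem 1.2]{OV}, the order \(\lambda^{3/2}\) is obtained for \(\lambda\leq n^\beta\), \(\beta<1/6\), with different constants in the two bounds. The range above cannot be extended to all \(\lambda=O(n^{2/3})\), since bounded steps force \(\rS_k\leq Cn^{2/3}\).
\end{remark}

\subsection{Open problems}
\begin{itemize}
\item Second-order perturbation theory suggests that Theorem~\ref{thm:main}(ii) holds when \(h''\) is H\"older with exponent larger than \(1/2\), and may fail below this exponent. We prove neither statement.
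\item Our argument gives no rate for the \(o(1)\) in Theorem~\ref{thm:main}(ii). A rate would require control of the overshoot near rational slopes.
\item It would be interesting to find the analogous prefactor for the Ising two-point function along a curved boundary, a problem raised in~\cite{OV}.
\end{itemize}

\section{Change of measure and transfer kernels}\label{sec:tilt}

From now on, \(\eps=n^{-1/3}\) and \(N=\lceil n^{2/3}\rceil\). A \emph{block} is an integer interval \([l,k]\subset[0,n]\) with \(N\leq k-l\leq2N\). Every integer interval of length at least \(N\) can be cut into blocks. The general random walk estimates that we need are proved in Appendix~\ref{app}.

\subsection{Reduction to a walk in a potential}

Set \(\delta_k=h_n(k)-h_n(k-1)\) and \(\gamma_k=(H')^{-1}(\delta_k)\) for \(1\leq k\leq n\). Set \(\alpha_k=n(\gamma_k-\gamma_{k+1})\) for \(1\leq k<n\), and \(\alpha_0=\alpha(0)\), \(\alpha_n=\alpha(1)\). By the mean value theorem, \(\gamma_k=\gamma(s)\) and \(\alpha_k=|h''(s')|/\sigma(s'')^2\) for some \(s,s',s''\) within \(1/n\) of \(k/n\). Hence the \(\alpha_k\) are bounded, they exceed a constant \(\alpha_->0\), and uniformly in \(k\),
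\begin{equation}\label{eq:alpha}
\gamma_k=\gamma(k/n)+O(\eps^3),\qquad
\alpha_k=\alpha(k/n)+
\begin{cases}o(1)&\text{in general,}\\ O(\eps^3)&\text{if \(h''\) is Lipschitz.}\end{cases}
\end{equation}

Let \(Z\) be the walk with independent steps \(Y_k=Z_k-Z_{k-1}\) distributed as \(Y^{\gamma_k}\), and let \(\xi_k=\eps Z_k\). We write \(P_{l,x}\) for its law when \(\xi_l=x\). We let \(\tau\) be the first time at which it is negative, and put
\[
w_{l,k}=\exp\Bigl(-\eps^2\sum_{i=l}^{k-1}\alpha_i\xi_i\Bigr).
\]
The next lemma is~\cite[Lemma 2.1]{OV}, with the error \(O(1)\) reduced to \(O(1/n)\).

\begin{lemma}\label{lem:tilt}
There is \(c_n=\exp\bigl(-n\int_0^1I(h')-\gamma(1)z_n+O(1/n)\bigr)\) such that, for all \(F\geq0\),
\[
E\bigl(F(S-h_n);\,S\geq h_n,\,S_n=\lceil h_n(n)\rceil\bigr)=c_n\,E_{0,0}\bigl(F(Z)\,w_{0,n};\,\tau>n,\,Z_n=z_n\bigr).
\]
\end{lemma}
\begin{proof}
We have \(P(X_k=\delta_k+y)=e^{-I(\delta_k)-\gamma_ky}P(Y_k=y)\). Summation by parts gives \(\sum_k\gamma_kY_k=\gamma_nZ_n+\frac1n\sum_{k<n}\alpha_kZ_k\). So the identity holds with \(c_n=\exp(-\sum_kI(\delta_k)-\gamma_nz_n)\). On \([\frac{k-1}n,\frac kn]\) we have \(I(h')=I(\delta_k)+I'(\delta_k)(h'-\delta_k)+O(n^{-2})\). The linear term integrates to zero, as \(\delta_k\) is the mean of \(h'\) there. Hence \(\sum_kI(\delta_k)=n\int_0^1I(h')+O(1/n)\).
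\end{proof}

\subsection{Kernel representation and time reversal}

In order to cover the reversed walk, we allow a starting height \(Z_0=z^\circ\in[0,1)\), possibly depending on \(n\). All estimates are uniform in \(z^\circ\), and the original problem has \(z^\circ=0\). Let \(\Lambda_k=\eps(z^\circ+\Z-h_n(k))\cap[0,\infty)\). For \(x\in\Lambda_l\) and \(y\in\Lambda_k\), set
\[
K_{l,k}(x,y)=\eps^{-1}E_{l,x}(w_{l,k};\,\tau>k,\,\xi_k=y),\qquad u_k(y)=K_{0,k}(\eps z^\circ,y).
\]
We identify a function \(f\) on \(\Lambda_k\) with the step function \(\sum_xf(x)\one_{[x,x+\eps)}\), and likewise for kernels. The symbols \(\langle\cdot,\cdot\rangle\) and \(\|\cdot\|\) refer to \(L^2(\R_+)\). By the Markov property,
\[
u_k(y)=(u_lK_{l,k})(y):=\int u_l(x)K_{l,k}(x,y)\,dx .
\]
Since \(\eps K_{l,k}\) is dominated by a convolution with a probability, \(\|u_k\|\leq\|u_l\|\) for \(1\leq l\leq k\).

For the original problem, put \(v_k(y)=K_{k,n}(y,\eps z_n)\). Lemma~\ref{lem:tilt} gives
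\begin{equation}\label{eq:glue}
p_n=c_n\,\eps\,\langle u_k,v_k\rangle,\qquad
P_n^h(\rS_k=y)=\frac{\eps\,u_k(y)v_k(y)}{\langle u_k,v_k\rangle}.
\end{equation}

The \emph{reversed problem} has steps \(-X\), floor \(\hat h(s)=h(1-s)-h(1)\) and starting height \(z^\circ=z_n\). It satisfies (A1) and (A2), and we mark its objects with a hat. One has \(\hat\Lambda_{n-k}=\Lambda_k\) and \(\hat\alpha_k=\alpha_{n-k}\), and \(\hat Y_k\) has the law of \(-Y_{n+1-k}\). Reading paths backwards,
\begin{equation}\label{eq:reverse}
v_k(y)=e^{\eps^3\alpha_nz_n-\eps^2\alpha_ky}\,\hat u_{n-k}(y).
\end{equation}
The functions \(\hat\sigma,\hat\alpha,\hat\zeta,\hat\psi\) at \(s\) equal \(\sigma,\alpha,\zeta,\psi\) at \(1-s\). Also \(\hat\gamma(s)=-\gamma(1-s)\), \(\hat V_-^{-t}=V_+^t\) and \(\hat\varrho(-t)=\varrho(t)\).

\subsection{The kernel on the scale \texorpdfstring{\(n^{2/3}\)}{n\^{}(2/3)}}

Let \(g^s_T(x,y)\) be the transition density of Brownian motion with variance \(\sigma(s)^2\) per unit time, and \(\mathbb E^{x,y}\) the expectation for its bridge \(B\) on \([0,T]\). For \(F\) bounded and continuous on \(C([0,T])\), set
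\[
q_T^{s,F}(x,y)=g_T^s(x,y)\,\mathbb E^{x,y}\bigl(F(B)e^{-\alpha(s)\int_0^TB};\ \min B>0\bigr).
\]
By the Feynman--Kac formula, \(q^s_T:=q_T^{s,1}\) is the kernel of \(e^{TL_s}\). Define \(K^F_{l,k}\) by inserting \(F(\xi)\) in the definition of \(K_{l,k}\), the path being interpolated and parametrised by \([0,T]\).

\begin{lemma}\label{lem:kernel}
Let \(l/n\to s\) and \(\eps^2(k-l)\to T\in(0,\infty)\). Then \(K_{l,k}(x,y)\leq Ce^{-c(x+y)}\), with constants locally uniform in \(T\), and \(K^F_{l,k}\to q_T^{s,F}\) in \(L^2(\R_+^2)\).
\end{lemma}
\begin{proof}
Let \(m=\lfloor(k-l)/3\rfloor\). Replace \(\alpha_i\) by \(\alpha_-\), and then drop the positivity constraint. This gives
\[
\eps\sum_{x'}K_{l,l+m}(x,x')\leq e^{-\alpha_-\eps^2mx}\prod_{j=1}^{m-1}E\bigl(e^{-\alpha_-\eps^3(m-j)Y_{l+j}}\bigr)\leq Ce^{-cx},
\]
because each factor is \(e^{O(\eps^2)}\). The same computation for the walk read backwards gives \(\eps\sum_{y'}K_{k-m,k}(y',y)\leq Ce^{-cy}\). By Lemma~\ref{lem:bridge}, \(K_{l+m,k-m}\leq C\). Composing the three kernels proves the bound.

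Fix \(x,y>0\). Almost surely the Brownian bridge from \(x\) to \(y\) has a non-zero minimum. So Lemma~\ref{lem:bridge} and~\eqref{eq:alpha} give \(K^F_{l,k}(x,y)\to q_T^{s,F}(x,y)\). Dominated convergence concludes the proof.
\end{proof}

The map \((s,T)\mapsto e^{TL_s}\) is norm continuous for \(T>0\). Arguing along subsequences, we deduce that in operator norm
\begin{equation}\label{eq:opnorm}
\sup_{\text{blocks }[l,k]}\bigl\|K_{l,k}-e^{\eps^2(k-l)L_{l/n}}\bigr\|\to0 .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{A discrete Dynkin formula}

Call \(\phi\in C^4(\R)\) a \emph{test function} if \(|\phi|_*=\max_{j\leq4}\sup_{x\in\R}e^x|\phi^{(j)}(x)|\) is finite. The derivatives of \(\Ai\) decay faster than exponentially at \(+\infty\) and grow at most polynomially at \(-\infty\). Hence any derivative of \(\psi_s\) with respect to \(x\) and to the parameter \(\chi\) is a test function, with norm bounded in \(s\).

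For \(f\) on \(\Lambda_k\), write \((f,\phi)_k=\eps\sum_{x\in\Lambda_k}f(x)\phi(x)\). Uniformly over bounded sets of test functions,
\begin{equation}\label{eq:pairing}
(f,\phi)_k=\langle f,\phi\rangle+o(1)\|f\|.
\end{equation}

Given test functions \(\phi_i\) and bounded numbers \(\zeta_i\), set
\[
\bar w_{l,k}=w_{l,k}\exp\Bigl(\eps^2\sum_{i=l}^{k-1}\zeta_i\Bigr),\qquad
\calR_i(x)=e^{\eps^2(\zeta_i-\alpha_ix)}E\bigl(\phi_{i+1}(x+\eps Y_{i+1})\bigr)-\phi_i(x).
\]
Note that \(\bar w_{l,i}\leq C\) when \(i\leq\min(\tau,l+2N)\).

\begin{lemma}\label{lem:dynkin}
For \(l\leq k\) and \(x\geq0\),
\begin{multline}\label{eq:dynkin}
E_{l,x}\bigl(\bar w_{l,k}\phi_k(\xi_k);\,\tau>k\bigr)-\phi_l(x)\\
=\sum_{i=l}^{k-1}E_{l,x}\bigl(\bar w_{l,i}\calR_i(\xi_i);\,\tau>i\bigr)-E_{l,x}\bigl(\bar w_{l,\tau}\phi_\tau(\xi_\tau);\,\tau\leq k\bigr).
\end{multline}
If the norms \(|\phi_i|_*\) are bounded, then, uniformly in \(x\geq0\),
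\begin{multline}\label{eq:taylor}
\calR_i=\phi_{i+1}-\phi_i+\eps^2\bigl(\tfrac12H''(\gamma_{i+1})\phi_{i+1}''+(\zeta_i-\alpha_ix)\phi_{i+1}\bigr)\\
+\tfrac16\eps^3H'''(\gamma_{i+1})\phi_{i+1}'''+O(\eps^4e^{-x/2}).
\end{multline}
Finally, with \(\kappa>0\) as in Appendix~\ref{app},
\begin{equation}\label{eq:hit}
E_{l,x}\bigl(e^{\kappa|Z_\tau|/2};\,\tau\leq k\bigr)\leq Ce^{-x/2}\qquad\text{if }k-l\leq2N.
\end{equation}
\end{lemma}
\begin{proof}
For~\eqref{eq:dynkin}, sum the expected increments of \(\bar w_{l,i}\phi_i(\xi_i)\) stopped at \(\tau\).

For~\eqref{eq:taylor}, expand \(\phi_{i+1}\) to third order. The first three moments of \(Y_{i+1}\) are \(0\), \(H''(\gamma_{i+1})\) and \(H'''(\gamma_{i+1})\). The remainder is at most \(C\eps^4e^{-x}E(Y_{i+1}^4e^{\eps|Y_{i+1}|})\). Then use \(e^{\eps^2(\zeta_i-\alpha_ix)}=1+\eps^2(\zeta_i-\alpha_ix)+O(\eps^4(1+x)^2)\).

Doob's inequality for the submartingale \(e^{-\xi_i}\) gives \(P_{l,x}(\tau\leq k)\leq Ce^{-x}\). Together with Lemma~\ref{lem:overshoot}(a) and the Cauchy--Schwarz inequality, this gives~\eqref{eq:hit}.
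\end{proof}

\subsection{The first block}

Let \(U_{l,m}(z)=z+E(|Z_\tau|;\,\tau\leq l+m\mid Z_l=z)\). By Lemma~\ref{lem:layer},
\begin{equation}\label{eq:Ustart}
V_-^{\gamma(0)}(z^\circ)-o(1)\leq U_{0,N}(z^\circ)\leq V_-^{\gamma(0)}(z^\circ+n^{-1/2})+o(1).
\end{equation}
In particular, \(U_{0,N}(z^\circ)\) is bounded away from \(0\) and \(\infty\).

\begin{lemma}\label{lem:first}
Uniformly in \(N\leq k\leq2N\), one has \(\|u_k\|\leq C\eps\) and
\[
\langle u_k,\psi_{k/n}\rangle=(1+o(1))\,\eps\,\psi_0'(0)\,U_{0,N}(z^\circ)\,e^{-\eps^2k\zeta(0)} .
\]
\end{lemma}
\begin{proof}
Let \(k'=\lfloor k/2\rfloor\). By Lemma~\ref{lem:overshoot}(b), \(\int u_k\leq\int u_{k'}\leq P_{0,\eps z^\circ}(\tau>k')\leq C\eps\). Since \(K_{k',k}\leq C\), also \(\sup u_k\leq C\eps\). Thus \(\|u_k\|\leq C\eps\).

Apply~\eqref{eq:dynkin} with \(l=0\), \(x=\eps z^\circ\), \(\phi_i=\psi_0\) and \(\zeta_i=\zeta(0)\). Since \((L_0+\zeta(0))\psi_0=0\), \eqref{eq:alpha} and~\eqref{eq:taylor} give \(\sup_{x\geq0}|\calR_i(x)|=o(\eps^2)\) uniformly in \(i\leq2N\). By Lemma~\ref{lem:overshoot}(b), the sum in~\eqref{eq:dynkin} is then \(o(\eps^2)\sum_{i\leq2N}(i+1)^{-1/2}=o(\eps)\). Next,
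\[
\psi_0(\eps z^\circ)=\eps\psi_0'(0)z^\circ+O(\eps^2),\qquad
-\psi_0(\xi_\tau)=\eps\psi_0'(0)|Z_\tau|+O(\eps^2e^{\kappa|Z_\tau|}).
\]
By Lemma~\ref{lem:overshoot}, \(\tau\) is tight and \(|Z_\tau|\one_{\tau\leq k}\) is uniformly integrable. In particular the bounded weight \(\bar w_{0,\tau\wedge k}\) tends to \(1\) in probability. Therefore
\[
e^{\eps^2k\zeta(0)}(u_k,\psi_0)_k=\eps\psi_0'(0)U_{0,k}(z^\circ)+o(\eps).
\]
To conclude, use \(U_{0,k}-U_{0,N}\to0\) (Lemma~\ref{lem:overshoot}(c)), \eqref{eq:pairing} and \(\|\psi_{k/n}-\psi_0\|\to0\).
\end{proof}

\subsection{Relaxation to the ground state}\label{ssec:lock}

Set \(a_k=\langle u_k,\psi_{k/n}\rangle\).

\begin{lemma}\label{lem:lock}
There are \(q<1\) and \(\eta_n\to0\) such that, for \(n\) large and \(N\leq k\leq n\), one has \(a_k>0\) and
\[
\|u_k-a_k\psi_{k/n}\|\leq(Cq^{k/N}+\eta_n)\,a_k .
\]
Moreover, \(|\ln(a_k/a_l)+\eps^2(k-l)\zeta(l/n)|\leq\eta_n\) for every block \([l,k]\subset[N,n]\).
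\end{lemma}
\begin{proof}
Let \(r_k=\|u_k-a_k\psi_{k/n}\|/a_k\). By Lemma~\ref{lem:first}, there is a constant \(R\geq1\) such that \(a_k>0\) and \(r_k\leq R\) for \(N\leq k\leq2N\). Let \(\Delta=\min_s\frac12(\omega_2-\omega_1)\sigma(s)^2\chi(s)^2>0\) be the smallest spectral gap, and \(q=e^{-\Delta}\).

Let \([l,k]\) be a block with \(a_l>0\) and \(r_l\leq R\), and let \(T=\eps^2(k-l)\geq1\). By~\eqref{eq:opnorm}, \(\|u_k-e^{TL_{l/n}}u_l\|=o(1)a_l\). Also \(\|\psi_{k/n}-\psi_{l/n}\|=o(1)\). Decomposing \(u_l\) along \(\psi_{l/n}\) and its orthogonal complement, we get
\[
a_k=\bigl(e^{-T\zeta(l/n)}+o(1)\bigr)a_l,\qquad
\|u_k-a_k\psi_{k/n}\|\leq\bigl(e^{-T\zeta(l/n)}q\,r_l+o(1)\bigr)a_l ,
\]
uniformly over such blocks. So \(a_k>0\) and \(r_k\leq qr_l+o(1)\), which is at most \(R\) for \(n\) large. Iterating along blocks of length \(N\) proves the lemma.
\end{proof}

By Lemma~\ref{lem:lock} for both problems, \eqref{eq:reverse} and dominated convergence, whenever \(k/n\to s\) and \(\min(k,n-k)/N\to\infty\),
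\begin{equation}\label{eq:both}
u_k/a_k\to\psi_s,\qquad v_k/\hat a_{n-k}\to\psi_s\qquad\text{in }L^2(\R_+).
\end{equation}
With~\eqref{eq:glue}, this gives
\begin{equation}\label{eq:product}
p_n=(1+o(1))\,c_n\,\eps\,a_{\lfloor n/2\rfloor}\,\hat a_{\lceil n/2\rceil}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Cut \([N,\lfloor n/2\rfloor]\) into \(O(n^{1/3})\) blocks. Lemmas~\ref{lem:first} and~\ref{lem:lock} give \(\ln a_{\lfloor n/2\rfloor}=-n^{1/3}\int_0^{1/2}\zeta+o(n^{1/3})\). Likewise, \(\ln\hat a_{\lceil n/2\rceil}=-n^{1/3}\int_{1/2}^1\zeta+o(n^{1/3})\). Insert these in~\eqref{eq:product}.
\end{proof}

\subsection{The mean overshoot in the bulk}

From here on \(\zeta_i=\zeta(i/n)\). For a constant \(\rho\geq0\), \(k-l\leq N\) and \(x\in\Lambda_l\), set
\[
\beta_{l,k}(x)=E_{l,x}\bigl(\bar w_{l,\tau}(|Z_\tau|-\rho);\,\tau\leq k\bigr).
\]
By~\eqref{eq:hit}, \(|\beta_{l,k}(x)|\leq C(1+\rho)e^{-x/2}\).

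\begin{lemma}\label{lem:flux}
Let \(l/n\to s\) with \(h'(s)\notin\Q\), let \(k=l+N\) and \(\rho=\rho_-(\gamma(s))\). Then \(\|\beta_{l,k}\|\to0\).
\end{lemma}
\begin{proof}
By dominated convergence, it is enough to show that \(\beta_{l,k}(x_n)\to0\) when \(x_n\to x>0\). We work under \(P_{l,x_n}\). Fix \(b\geq4\) and \(\eta\in(0,1)\). Let \(m=\lfloor n^{1/3}\rfloor\), and let \(\tau'\leq\tau\) be the first time at which \(Z<b\).

By the invariance principle, \(P(\tau'\leq k)\) and \(P(\tau'\leq k-m)\) have the same limit. By Lemma~\ref{lem:overshoot}(b), \(P(\tau'\leq k-m,\,\tau>\tau'+m)\leq Cb/\sqrt m\). So the event \(G=\{\tau'\leq k-m,\,\tau\leq\tau'+m\}\), which is contained in \(\{\tau\leq k\}\), differs from it by a set of vanishing probability. On \(G\),
\[
|\ln(\bar w_{l,\tau}/\bar w_{l,\tau'})|\leq C\eps^2m\bigl(1+\max_{l\leq i\leq k}\xi_i\bigr),
\]
which tends to \(0\) in probability. The weights are bounded and \(|Z_\tau|\one_{\tau\leq k}\) is bounded in \(L^2\). Hence
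\[
\beta_{l,k}(x_n)=E\bigl(\bar w_{l,\tau'}(|Z_\tau|-\rho);\,G\bigr)+o(1).
\]

Lemma~\ref{lem:overshoot}(a), applied to \(Z-b\), gives \(P(\tau'\leq k,\,Z_{\tau'}<b/2)\leq Ce^{-\kappa b/2}\). By Cauchy--Schwarz, this event contributes at most \(Ce^{-\kappa b/4}\) to the last expectation.

On \(\{\tau'\leq k-m,\,Z_{\tau'}\geq b/2\}\), condition on the path up to time \(\tau'\). The conditional expectation of \((|Z_\tau|-\rho)\one_G\) is
\[
U_{\tau',m}(Z_{\tau'})-Z_{\tau'}-\rho+O(b/\sqrt m).
\]
Lemma~\ref{lem:layer} holds along arbitrary sequences, so it applies uniformly in \(\tau'\in[l,k-m]\) and \(Z_{\tau'}\in[b/2,b)\). We obtain
\[
\limsup_n|\beta_{l,k}(x_n)|\leq C\Bigl(e^{-\kappa b/4}+\eta+\sup_{z\geq b/2-1}\bigl|V_-^{\gamma(s)}(z)-z-\rho\bigr|\Bigr),
\]
with \(C\) independent of \(b\) and \(\eta\). Let \(\eta\to0\) and \(b\to\infty\), and use Lemma~\ref{lem:ladder}(c).
\end{proof}

\subsection{The term of order one}\label{ssec:orderone}

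In this subsection \(h''\) is Lipschitz, and therefore so are \(\alpha,\chi\) and \(\zeta\). Define
\[
\bar u_k=u_k\exp\Bigl(\eps^2\sum_{i<k}\zeta_i\Bigr),\qquad A_k=(\bar u_k,\psi_{k/n})_k .
\]
By~\eqref{eq:pairing} and Lemma~\ref{lem:lock}, uniformly in \(k\geq N\),
\begin{equation}\label{eq:Aa}
A_k=(1+o(1))\,a_k\exp\Bigl(n^{1/3}\int_0^{k/n}\zeta\Bigr),\qquad \|\bar u_k\|\leq CA_k .
\end{equation}

\begin{lemma}\label{lem:block}
Uniformly in \(N\leq l\leq k\leq\min(l+N,n)\), one has \(A_k/A_l=1+O(\eps)\). If \(l/n\to s\in(0,1)\) with \(h'(s)\notin\Q\), then
\[
A_{l+N}/A_l=1+\eps\,\alpha(s)\varrho(\gamma(s))+o(\eps).
\]
\end{lemma}
\begin{proof}
Fix a constant \(\rho\geq0\). We use the test functions
\[
\phi_i=\psi_{i/n}+\eps\rho\,\psi_{i/n}' ,
\]
which correspond, to first order, to lowering the wall by \(\rho\).

\medskip\noindent\textbf{Bulk terms.}
Let \(\dot\psi_s\) be the derivative of \(\psi_s\) with respect to \(\chi\), and let \(b_i=n(\chi(\frac{i+1}n)-\chi(\frac in))\), which is bounded. Then \(|\phi_{i+1}-\phi_i-\eps^3b_i\dot\psi_{i/n}|_*=O(\eps^4)\). The equation \((L_s+\zeta(s))\psi_s=0\) and its derivative \((L_s+\zeta(s))\psi_s'=\alpha(s)\psi_s\) give
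\[
(L_{i/n}+\zeta_i)\phi_i=\eps\rho\,\alpha(i/n)\psi_{i/n}.
\]
So, by~\eqref{eq:alpha} and~\eqref{eq:taylor}, \(\calR_i=\eps^3f_i+O(\eps^4e^{-x/2})\), where
\[
f_i=\rho\,\alpha(i/n)\,\psi_{i/n}+\tfrac16H'''(\gamma(i/n))\,\psi_{i/n}'''+b_i\dot\psi_{i/n}.
\]

\medskip\noindent\textbf{Boundary term.}
We have \(\psi_s(0)=0\), and \(\psi'_{i/n}(0)=\psi'_{l/n}(0)+O(\eps)\) for \(l\leq i\leq k\). Hence, on \(\{\tau\leq k\}\),
\[
-\phi_\tau(\xi_\tau)=\eps\psi_{l/n}'(0)\,(|Z_\tau|-\rho)+O(\eps^2e^{\kappa|Z_\tau|/2}).
\]
Multiply~\eqref{eq:dynkin} by \(\eps\bar u_l(x)\) and sum over \(x\in\Lambda_l\). Using~\eqref{eq:hit}, and \(\|\bar u_i\|\leq C\|\bar u_l\|\leq CA_l\) for \(l\leq i\leq k\), we get
\begin{equation}\label{eq:master}
(\bar u_k,\phi_k)_k-(\bar u_l,\phi_l)_l=\eps^3\sum_{i=l}^{k-1}(\bar u_i,f_i)_i+\eps\psi_{l/n}'(0)\,(\bar u_l,\beta_{l,k})_l+O(\eps^2)A_l .
\end{equation}
For \(\rho=0\), the left side is \(A_k-A_l\) and the right side is \(O(\eps)A_l\). This is the first claim.

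\medskip\noindent\textbf{Identification of the coefficient.}
Now let \(k=l+N\) and \(\rho=\rho_-(\gamma(s))\). By the first claim and Lemma~\ref{lem:lock}, \(\bar u_i/A_l\to\psi_s\) in \(L^2\), uniformly in \(l\leq i\leq k\). Since \(\langle\psi_s,\psi_s'\rangle=0\), the left side of~\eqref{eq:master} is \(A_k-A_l+o(\eps)A_l\). By Lemma~\ref{lem:flux}, the term containing \(\beta_{l,k}\) is \(o(\eps)A_l\).

It remains to evaluate the sum. The normalisation of \(\psi_s\) gives \(\langle\psi_s,\dot\psi_s\rangle=0\). Integration by parts and~\eqref{eq:psiprime} give
\[
\langle\psi_s,\psi_s'''\rangle=-\langle\psi_s',\psi_s''\rangle=\tfrac12\psi_s'(0)^2=\alpha(s)/\sigma(s)^2 .
\]
Therefore, uniformly in \(i\),
\[
\frac{(\bar u_i,f_i)_i}{A_l}\to\alpha(s)\Bigl(\rho_-(\gamma(s))+\frac{H'''(\gamma(s))}{6H''(\gamma(s))}\Bigr)=\alpha(s)\varrho(\gamma(s)),
\]
where the last equality is Lemma~\ref{lem:ladder}(b). Since \(\eps^3N\sim\eps\), the second claim follows.
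\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let \(k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}\) and \(J=\lfloor k/N\rfloor\). Define \(\Phi_n\) on \([0,1]\) by
\[
\Phi_n(s)=\frac nN\ln\frac{A_{(j+1)N}}{A_{jN}}\qquad\text{if }jN\leq sn<(j+1)N,\quad1\leq j<J,
\]
and \(\Phi_n=0\) elsewhere. Note that \(n/N\sim1/\eps\). By Lemma~\ref{lem:block}, the \(\Phi_n\) are uniformly bounded, and \(\Phi_n(s)\to\alpha(s)\varrho(\gamma(s))\) for every \(s\in(0,\frac12)\) with \(h'(s)\notin\Q\). As \(h'\) is strictly monotone, this excludes only countably many \(s\). By dominated convergence and \(\alpha=-\gamma'\),
\[
\ln\frac{A_k}{A_N}=\int_0^1\Phi_n+O(\eps)\longrightarrow\int_{\gamma(1/2)}^{\gamma(0)}\varrho(t)\,dt .
\]
Lemma~\ref{lem:first} and~\eqref{eq:Aa} give \(A_N\sim\eps\psi_0'(0)U_{0,N}(z^\circ)\). Applying this to the original and to the reversed problem,
\begin{align*}
a_{\lfloor n/2\rfloor}&\sim\eps\,\psi_0'(0)\,U_{0,N}(0)\exp\Bigl(-n^{1/3}\int_0^{1/2}\zeta+\int_{\gamma(1/2)}^{\gamma(0)}\varrho\Bigr),\\
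\hat a_{\lceil n/2\rceil}&\sim\eps\,\psi_1'(0)\,\hat U_{0,N}(z_n)\exp\Bigl(-n^{1/3}\int_{1/2}^1\zeta+\int_{\gamma(1)}^{\gamma(1/2)}\varrho\Bigr).
\end{align*}
By~\eqref{eq:Ustart} and right-continuity, \(U_{0,N}(0)\to E(D_-^{\gamma(0)})\). By~\eqref{eq:Ustart} for the reversed problem, \(\hat U_{0,N}(z_n)\sim\calV_n\) for some \(\calV_n\) in the stated interval. By~\eqref{eq:psiprime},
\[
\psi_0'(0)\psi_1'(0)=\frac{2\sqrt{h''(0)h''(1)}}{\sigma(0)^2\sigma(1)^2}.
\]
The formula now follows from~\eqref{eq:product} and \(\eps^3=1/n\). If \(h(1)\) is rational, then \(z_n\) takes finitely many values, and right-continuity gives \(\calV_n\sim V_+^{\gamma(1)}(z_n)\).
\end{proof}

\section{Proof of Theorems~\ref{thm:FS} and~\ref{thm:tails}}

We return to the hypotheses (A1) and (A2) alone.

\subsection{Proof of Theorem~\ref{thm:FS}}\label{ssec:FS}

Fix \(T>0\), and let \(l=k-\lceil TN\rceil\) and \(l'=k+\lceil TN\rceil\). Let \(F\) be a bounded continuous functional of the path between these times. By Lemma~\ref{lem:tilt}, Lemma~\ref{lem:kernel} and~\eqref{eq:both},
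\[
E_n^h(F)=\frac{\langle u_lK^F_{l,l'},v_{l'}\rangle}{\langle u_lK_{l,l'},v_{l'}\rangle}
\longrightarrow e^{2T\zeta(s)}\iint\psi_s(x)\,q_{2T}^{s,F}(x,y)\,\psi_s(y)\,dx\,dy .
\]
The limit is the expectation of \(F\) for the Markov process with initial density \(\psi_s^2\) and transition densities \(e^{t\zeta(s)}q_t^s(x,y)\psi_s(y)/\psi_s(x)\). This ground state transform of \(L_s\) is the stationary diffusion of the statement.

By~\eqref{eq:both}, \(u_kv_k/\langle u_k,v_k\rangle\to\psi_s^2\) in \(L^1\). In view of~\eqref{eq:glue}, this is the local limit theorem.

Finally, Lemmas~\ref{lem:kernel} and~\ref{lem:lock} give \(u_k(y)\leq Ce^{-cy}\|u_{k-N}\|\leq Ce^{-cy}a_k\). In the same way, \(v_k(y)\leq C\hat a_{n-k}\). So \(P_n^h(\rS_k=y)\leq C\eps e^{-cy}\), and all moments converge.\qed

\subsection{Proof of Theorem~\ref{thm:tails}}\label{ssec:tails}

Write \(\alpha,\sigma,\chi\) for the values at \(s\), and \(\mathcal E=\frac23(\chi\lambda)^{3/2}\). Since \(\chi^{3/2}=\sqrt{2|h''(s)|}/\sigma^2\), we have to show that \(\ln P_n^h(\rS_k\geq\lambda)\sim-2\mathcal E\).

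\begin{lemma}\label{lem:tail}
Under the hypotheses of Theorem~\ref{thm:tails},
\[
\|u_k\one_{[\lambda,\infty)}\|\leq e^{-(1+o(1))\mathcal E}a_k,\qquad
\min_{y\in\Lambda_k\cap[\lambda+1,\lambda+2]}u_k(y)\geq e^{-(1+o(1))\mathcal E}a_k .
\]
\end{lemma}
\begin{proof}
For \(\theta\) of order \(\sqrt\lambda\), set \(\theta_i=\theta-\eps^2\sum_{j=i}^{k-1}\alpha_j\) for \(i\leq k\). Let \(l\) be the largest index with \(\theta_l\leq0\). Since \(\eps\theta\to0\), we have \(k-l\sim\theta/(\alpha\eps^2)=o(n)\). Also \(-C\eps^2\leq\theta_l\leq0\). Summation by parts gives
\[
\theta\xi_k-\eps^2\sum_{i=l}^{k-1}\alpha_i\xi_i=\theta_l\xi_l+\eps\sum_{i=l+1}^k\theta_iY_i .
\]
Let \(M=\prod_{l<i\leq k}E(e^{\eps\theta_iY_i})\), and let \(Q\) be the law obtained by tilting each \(Y_i\) by \(e^{\eps\theta_iY_i}\). Then
\begin{equation}\label{eq:Q}
e^{\theta y}u_k(y)=M\sum_{x\in\Lambda_l}u_l(x)\,e^{\theta_lx}\,Q_{l,x}(\tau>k,\,\xi_k=y).
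\end{equation}
Under \(Q\), the step \(Y_i\) has the law of \(Y^{\gamma_i+\eps\theta_i}+d_i\), where \(d_i=H'(\gamma_i+\eps\theta_i)-H'(\gamma_i)\geq0\). Uniformly in \(l<i\leq k\), we have \(\gamma_i\to\gamma(s)\), \(\eps\theta_i\to0\) and \(\alpha_i\to\alpha\). Consequently
\[
\ln M\sim\frac{\sigma^2\eps^2}2\sum_i\theta_i^2\sim\frac{\theta^3}{3\chi^3},\qquad
d(\theta):=\eps\sum_id_i\sim\sigma^2\eps^2\sum_i\theta_i\sim\frac{\theta^2}{\chi^3}.
\]
As \(d\) is continuous, we can choose \(\theta\sim\chi^{3/2}\sqrt\lambda\) with \(d(\theta)=\lambda\). Then \(\theta\lambda-\ln M\sim\mathcal E\) and \(\theta=o(\mathcal E)\). The interval \([l,k]\) can be cut into \(O(\theta)\) blocks, so \(|\ln(a_l/a_k)|\leq C\theta\) by Lemma~\ref{lem:lock}.

\medskip\noindent\textbf{Upper bound.}
Drop the constraint \(\tau>k\) in~\eqref{eq:Q}. The sum is then a convolution with a probability, so
\[
e^{\theta\lambda}\|u_k\one_{[\lambda+\eps,\infty)}\|\leq M\|u_l\|\leq CMa_l .
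\]
Since \(\theta\eps\to0\), the same bound holds for \(\one_{[\lambda,\infty)}\), with a larger \(C\). This is the first estimate.

\medskip\noindent\textbf{Lower bound.}
Under \(Q\), the walk \(\tilde\xi_i=\xi_i-\eps\sum_{l<j\leq i}d_j\) is centred, lies below \(\xi\), and satisfies \(\tilde\xi_k=\xi_k-\lambda\). By Lemma~\ref{lem:bridge} and compactness, in each block it goes from any point of \([1,2]\) to any lattice point of \([1,2]\), while staying positive, with probability at least \(c\eps\). Summing over the intermediate points,
\[
Q_{l,x}(\tau>k,\,\xi_k=y)\geq\eps e^{-C\theta}\qquad\bigl(x\in\Lambda_l\cap[1,2],\ y\in\Lambda_k\cap[\lambda+1,\lambda+2]\bigr).
\]
By Lemma~\ref{lem:lock}, \(\eps\sum_{x\in\Lambda_l\cap[1,2]}u_l(x)\geq ca_l\). Inserting both bounds in~\eqref{eq:Q} gives the second estimate.
\end{proof}

The lemma also applies to \(\hat u_{n-k}\). By~\eqref{eq:reverse} and \(\eps^2\lambda\to0\), it holds for \(v_k\), with \(\hat a_{n-k}\) in place of \(a_k\). By~\eqref{eq:both}, \(\langle u_k,v_k\rangle\sim a_k\hat a_{n-k}\). In~\eqref{eq:glue}, the Cauchy--Schwarz inequality now gives the upper bound of Theorem~\ref{thm:tails}, and summation over \(y\in[\lambda+1,\lambda+2]\) gives the lower bound.\qed

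\appendix

\section{Random walk estimates}\label{app}

The estimates below are of a standard type, and related ones can be found in~\cite{DSW,OV2}. We prove them in the form used above.

Fix a compact interval \(\Gamma\subset(a_*,b_*)\) containing \(\gamma([0,1])\) in its interior, and \(\kappa>0\) with \(\Gamma+[-2\kappa,2\kappa]\subset(a_*,b_*)\). Call a walk \emph{admissible} if its steps are independent and distributed as \(Y^{t_i}\), with \(t_i\in\Gamma\). By (A1) and compactness, there is \(c_0>0\) such that, for \(t\in\Gamma\),
\begin{equation}\label{eq:unif}
E(e^{2\kappa|Y^t|})\leq C,\qquad E(e^{-\kappa Y^t})\geq1+c_0,\qquad |E(e^{iuY^t})|\leq e^{-c_0u^2}\quad(|u|\leq\pi).
\end{equation}

\subsection{Overshoot and survival}

\begin{lemma}\label{lem:overshoot}
Let \(Z\) be admissible with \(Z_0=z\geq0\), and let \(\tau\) be the first time at which it is negative. Set \(U_m(z)=z+E(|Z_\tau|;\tau\leq m)\). Uniformly over such walks and over \(m'\geq m\geq1\):
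\begin{enumerate}
\item[(a)] \(E(e^{\kappa|Z_\tau|};\,\tau\leq m)\leq C\);
\item[(b)] \(P(\tau>m)\leq C(1+z)/\sqrt m\);
\item[(c)] \(U_m(z)=E(Z_m;\tau>m)\), and \(0\leq U_{m'}(z)-U_m(z)\leq C(1+z)/\sqrt m\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(G=\sum_{i<m}E(e^{-\kappa Z_i};\tau>i)\), which is finite, and let \(W=E(e^{-\kappa Z_{\tau\wedge m}})\). Summing the increments and using~\eqref{eq:unif}, we get \(W\geq c_0G\). On the other hand, \(Z_\tau<-b\) forces the last step to be smaller than \(-b\). So, for \(b>0\),
\[
W\leq e^{\kappa b}+G\,\sup_{t\in\Gamma}E(e^{-\kappa Y^t};\,Y^t<-b).
\]
Choose \(b\) so that the supremum is at most \(c_0/2\). Then \(W\leq e^{\kappa b}+W/2\), which proves (a).

The identity in (c) is optional stopping, and (a) gives \(U_m(z)\leq z+C\). For (b), we follow an argument of~\cite{DSW}. Both \(\one_{\tau>m}\) and \(Z_m^+\) are non-decreasing functions of the steps. By Harris' inequality, \(U_m(z)\geq P(\tau>m)E(Z_m^+)\). The variable \(Z_m-z\) is centred, with second moment at least \(cm\) and fourth moment at most \(Cm^2\). By H\"older's inequality, \(E(Z_m^+)\geq\frac12E|Z_m-z|\geq c\sqrt m\). This proves (b).

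The bound in (c) follows from (b), the Markov property at time \(m\), and (a).
\end{proof}

\subsection{Ladder heights}

By Lemma~\ref{lem:overshoot}(a), applied to \(X\) and to \(-X\), the ladder heights \(D_\pm^t\) have exponential moments. We use two classical facts from~\cite[Chapters XI, XII and XVIII]{Feller}. The first is the Wiener--Hopf factorisation: for some \(c_t>0\),
\begin{equation}\label{eq:WH}
1-E(e^{iuY^t})=c_t\bigl(1-E(e^{iuD_+^t})\bigr)\bigl(1-E(e^{-iuD_-^t})\bigr),\qquad u\in\R .
\end{equation}
The second is the two-term renewal theorem. If \(D>0\) has a finite second moment and is not concentrated on any \(d\Z\), then \(\sum_{j\geq0}P(D_1+\dots+D_j\leq z)-z/E(D)\) tends to \(E(D^2)/(2E(D)^2)\) as \(z\to\infty\).

\begin{lemma}\label{lem:ladder}
Let \(t\in\Gamma\).
\begin{enumerate}
\item[(a)] For the walk with i.i.d.\ steps \(Y^t\) and \(z\geq0\), \(\lim_mU_m(z)=V_-^t(z)\).
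\item[(b)] \(\rho_+(t)-\rho_-(t)=H'''(t)/(3H''(t))\).
\item[(c)] If \(H'(t)\notin\Q\), then \(V_-^t(z)-z\to\rho_-(t)\) as \(z\to\infty\).
\end{enumerate}
\end{lemma}
\begin{proof}
The variable \(z-Z_\tau\) is the first partial sum of the \(D^t_{-,i}\) that exceeds \(z\). So (a) is Wald's identity.

As \(u\to0\), the left side of~\eqref{eq:WH} is \(\frac12H''(t)u^2\bigl(1+iu\frac{H'''(t)}{3H''(t)}+O(u^2)\bigr)\). The right side is a constant times \(u^2\bigl(1+iu(\rho_+(t)-\rho_-(t))+O(u^2)\bigr)\). This gives (b).

Suppose that \(D_-^t\in d\Z\) almost surely. Taking \(u=2\pi/d\) in~\eqref{eq:WH} shows that \(Y^t\in d\Z\). By (A1), \(\Z\subset d\Z\), so \(d\) is rational, and then so is \(H'(t)\). Hence (c) follows from the renewal theorem.
\end{proof}

The next lemma compares the walk \(Z\) of Section~\ref{sec:tilt} with a homogeneous one near the wall. The function \(V_-^t\) has jumps, so the comparison is made by monotonicity.

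\begin{lemma}\label{lem:layer}
Let \(l/n\to s\) and \(m\to\infty\) with \(l+m\leq n\), and let \(z\geq0\) be bounded, possibly depending on \(n\). Write \(V=V_-^{\gamma(s)}\). For every fixed \(\eta>0\),
\[
V(z-\eta)-o(1)\leq U_{l,m}(z)\leq V(z+\eta)+o(1).
\]
If \(l=0\), then \(V(z)-o(1)\leq U_{0,m}(z)\leq V(z+n^{-1/2})+o(1)\).
\end{lemma}
\begin{proof}
Fix an integer \(m_0\). The law of \((Y_{l+i}+\delta_{l+i})_{i\leq m_0}\) converges in total variation to that of \(m_0\) independent copies of \(X^{\gamma(s)}\). So we can couple \(Z\) with a walk \(R\), started at \(0\) and with i.i.d.\ steps \(Y^{\gamma(s)}\), such that with probability \(1-o(1)\),
\[
Z_{l+j}=z+R_j+e_j\quad(j\leq m_0),\qquad e_j=\sum_{i\leq j}\bigl(h'(s)-\delta_{l+i}\bigr).
\]
For \(n\) large, \(|e_j|\leq\eta\). If \(l=0\), concavity gives \(0\leq e_j\leq Cm_0^2/n\leq n^{-1/2}\).

By Lemma~\ref{lem:overshoot}(c), \(U_{l,m_0}(z)\) is the expectation of \(Z_{l+m_0}\one_{\tau>l+m_0}\), which is a non-decreasing function of the path. Second moments are bounded, so the failure of the coupling contributes \(o(1)\). This proves the inequalities with \(m_0\) in place of \(m\), and with the function \(U_{m_0}\) of the walk \(R\) (extended by \(0\) on the negative axis) in place of \(V\). By Lemmas~\ref{lem:overshoot}(c) and~\ref{lem:ladder}(a), each of these two replacements costs at most \(C/\sqrt{m_0}\). Let \(m_0\to\infty\).
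\end{proof}

\subsection{Bridges}

\begin{lemma}\label{lem:bridge}
Every admissible walk satisfies \(\sup_yP(Z_m=y)\leq C/\sqrt m\). Consider now admissible walks of length \(m\), with \(\eps^2m\to T>0\) and \(\max_i|t_i-\gamma(s)|\to0\), started at \(\eps Z_0=x_n\to x\). Let \(y_n\to y\), with \(y_n\) in the translate of \(\eps\Z\) that carries \(\eps Z_m\). Then \(\eps^{-1}P(\eps Z_m=y_n)\to g_T^s(x,y)\). Conditionally on \(\eps Z_m=y_n\), the interpolated path \(\eps Z\) converges in law to the Brownian bridge from \(x\) to \(y\) on \([0,T]\) with variance parameter \(\sigma(s)^2\).
\end{lemma}
\begin{proof}
The bound and the local limit theorem follow from Fourier inversion, the last estimate in~\eqref{eq:unif}, and dominated convergence. The local limit theorem is uniform in the two endpoints.

For the bridge, we use the classical argument of Liggett~\cite{Lig}. Fix \(\vartheta\in(0,1)\) and let \(j=\lfloor\vartheta m\rfloor\). The law of the first \(j\) steps of the bridge has density \(P(\eps Z_m=y_n\mid Z_j)/P(\eps Z_m=y_n)\) with respect to the free walk. This density is uniformly close to the bounded continuous function \(g^s_{(1-\vartheta)T}(\eps Z_j,y)/g_T^s(x,y)\). By Donsker's theorem for triangular arrays, the bridge converges on \([0,\vartheta T]\). The same argument for the walk read backwards gives tightness on \([(1-\vartheta)T,T]\). Taking \(\vartheta>1/2\) yields tightness on \([0,T]\), and letting \(\vartheta\to1\) identifies the limit.
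\end{proof}

\end{document}
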